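\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{trdeg}

\newcommand{\Kdim}{K_0(\Var_k^{\dim})}
\newcommand{\Kspr}{K_0(\Var_k^{\spr})}
\newcommand{\KdimS}{K_0(\Var_S^{\dim})}
\newcommand{\KsprS}{K_0(\Var_S^{\spr})}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fp}{\mathfrak{p}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

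\title[The Graded Grothendieck Ring without Weak Factorization]{Involution on the Graded Grothendieck Ring of Varieties without Weak Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Burke's theorem that the graded Grothendieck ring of varieties $\Kdim$ is a quadratic extension of its subring $\Kspr$ of smooth and proper classes. The proof uses neither the weak factorization theorem nor Bittner's presentation. In their place, we count the orbits of a single $\Gm$-action in two ways. The argument also covers the relative form of the theorem over an excellent base.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic zero. The graded Grothendieck ring $\Kdim$ of Nicaise and Ottem \cite{NO} has a generator $[X]_d$ in degree $d$ for each variety $X$ with $\dim X \leq d$. The relations are
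\begin{align*}
    [X]_d = [Y]_d + [X-Y]_d
\end{align*}
for $Y \subset X$ closed, and the product is $[X]_d \cdot [Y]_e = [X \times Y]_{d+e}$. Put $\tau = [\Spec k]_1$ and $\LL = [\Aff^1]_1$. The classes $[X]_{\dim X}$ of connected, smooth and proper varieties span a subring $\Kspr$. Burke determined how the whole ring is built from this subring.

\begin{thm}[{\cite[Theorem 1.1]{burke}}]\label{intro main}
The natural homomorphism of graded rings
\begin{align*}
    \frac{\Kspr[\tau, \LL]}{\big( \, \tau + \LL - [\PP^1]_1, \ \ \tau \LL - ([\PP^1 \times \PP^1]_2 - [\PP^2]_2) \, \big)} \longrightarrow \Kdim,
\end{align*}
where $\tau$ and $\LL$ on the left are variables of degree one, is an isomorphism.
\end{thm}

Exchanging the two variables gives Burke's involution $\mathbb{D}$ of $\Kdim$.

The proof in \cite{burke} goes through a graded form of Bittner's blow-up presentation \cite{bittner}, which over a field is due to \cite{NO}. The presentation is obtained from alternating sums over the strata of normal crossings compactifications, and these are compared by the weak factorization theorem \cite{AKMW}, \cite{wlodarczyk}, \cite{AT}. Some form of factorization is unavoidable on that route. Indeed, modulo $\tau$, the presentation asserts that birational smooth and proper varieties are joined by a chain of smooth blow-ups and blow-downs.

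We show that Theorem \ref{intro main} is more elementary than this. Our proof involves no factorization, no presentation, and no normal crossings divisors. Its only deep ingredient is functorial resolution of singularities, which is also an ingredient of weak factorization.

\subsection{Boundaries of Compactifications}
All the geometry is contained in the following statement.

\begin{thm}\label{intro boundary}
Let $X$ and $X'$ be smooth and proper varieties of pure dimension $d$ with a common dense open subset $U$. Then
\begin{align*}
    [X'-U]_{d-1} - [X-U]_{d-1} \in \LL \cdot \Kspr.
\end{align*}
\end{thm}

Theorem \ref{intro main} follows from this by a descent on the degree. We show that if $\beta$ and $\tau\beta$ both lie in $\Kspr$, then $\beta = \LL\gamma$ for a class $\gamma$ with the same property. Hence $\beta = 0$.

The difference of boundaries above is the invariant $\tilde{c}$ of Lin and Shinder \cite{LS}. Following Zakharevich \cite{zakharevich}, they use it to compare consecutive degrees of $\Kdim$, and our map $\rho$ in Lemma \ref{rho} is in the spirit of their analysis. Induction on dimension through smooth models goes back to Larsen and Lunts \cite{LL}.

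\subsection{Counting Orbits}
To prove Theorem \ref{intro boundary}, we place $X'$ and $X$ at the two ends of a smooth variety with a $\Gm$-action. We then sort the nonconstant orbits over the boundary, first by where they begin and then by where they end.

This variety is a birational cobordism in the sense of W{\l}odarczyk \cite{cobordism}, and its construction is taken from \cite[Section 2]{AKMW}. It is the first step in the proof of weak factorization. The difficult later steps, which deal with the quotient singularities of the orbit spaces, are not needed here, because a weighted projective space has the same class as an ordinary one. Exchanging weighted projective bundles across a fixed component is familiar from variation of GIT quotients \cite{BP}, \cite{thaddeus}. A related count of $\mathbb{G}_a$-orbits in $\Kdim$, which relies on the blow-up presentation, appears in \cite{HW}.

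As a byproduct, the theorem of Larsen and Lunts \cite{LL} follows without weak factorization (Remark \ref{LL remark}). We know of no earlier proof with this feature.

Section \ref{field section} proves Theorems \ref{intro main} and \ref{intro boundary}. Section \ref{relative section} extends the argument to the relative theorem \cite[Theorem 2.6]{burke}.

\section{Graded Grothendieck Rings}\label{field section}

\subsection{Preliminaries}
A variety is a reduced separated scheme of finite type over $k$. Locally closed subsets carry their reduced structure, and all partitions are finite with locally closed parts. We set $\PP^{-1} = \emptyset$ and $\dim \emptyset = -\infty$. We abbreviate
\begin{align*}
    K = \Kdim, \hspace{.5cm} A = \Kspr, \hspace{.5cm} [X] = [X]_{\dim X}.
\end{align*}
Note that $\tau \cdot [X]_d = [X]_{d+1}$. Since $\tau + \LL = [\PP^1]$ and $\tau\LL = [\PP^1 \times \PP^1] - [\PP^2]$, multiplication by $\tau + \LL$ and by $\tau\LL$ preserves $A$.

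We use resolution of singularities in the following form.

\begin{thm}[{\cite[Theorem 3.36]{kollar}, \cite[Theorem 1.2.1]{temkin}}]\label{resolution}
Every variety, and more generally every reduced noetherian excellent $\mathbb{Q}$-scheme, becomes regular after a finite sequence of blow-ups with centers lying over the singular locus. The sequence can be chosen functorially for smooth morphisms.
\end{thm}

If $\Gm$ acts on the variety, then functoriality, applied to the action and projection maps, shows that the centers are invariant and the action lifts \cite[3.9.1]{kollar}.

Fix a degree $d$. Suppose $U$ is an open subset of two varieties $X$ and $X'$ of dimension at most $d$, with both complements of dimension less than $d$. Set
\begin{align*}
    c_U(X,X') = [X'-U]_{d-1} - [X-U]_{d-1} \in K_{d-1}.
\end{align*}
This class does not change when we \emph{shrink} $U$, that is, remove from it a closed subset of dimension less than $d$. Moreover,
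\begin{align}\label{cocycle}
    c_U(X,X'') = c_U(X,X') + c_U(X',X'')
\end{align}
whenever the terms are defined.

\begin{defn}
Let $V$ be a variety with $\dim V \leq d$. A \emph{model} $(U,X)$ of $V$ consists of an open subset $U \subset V$ with $\dim(V-U) < d$, and a dense open embedding of $U$ in a smooth and proper variety $X$, either empty or of pure dimension $d$.
\end{defn}

Models exist. In each $d$-dimensional component of $V$, choose a nonempty smooth affine open subset missing the other components. Resolve its closure in a projective space, and take the disjoint union of the results.

\begin{lem}\label{span}
$K = A + \tau A$.
\end{lem}

\begin{proof}
The subgroup $A + \tau A$ is stable under $\tau$, because $\tau^2 = (\tau+\LL)\tau - \tau\LL$. A model of $V$ gives $[V]_d = [X]_d + \tau \cdot c_U(X,V)$ with $[X]_d \in A$. We conclude by induction on $d$.
\end{proof}

\subsection{Orbit Classes}
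By a $\Gm$-variety we mean a variety with a $\Gm$-action that is covered by invariant affine open subsets, that is, by spectra of $\ZZ$-graded rings. The condition passes to invariant subvarieties and to blow-ups of invariant ideals.

\begin{lem}\label{orbits}
To each $\Gm$-variety $W$ of dimension at most $d$ without fixed points, one can attach a class $q(W) \in K_{d-1}$ with the following properties.
\begin{enumerate}
    \item The class $q(W)$ is additive over invariant partitions of $W$.
    \item If $W \cong T \times (\Aff^n - 0)$, where $\Gm$ acts trivially on $T$ and diagonally on $\Aff^n$ with nonzero weights, then $q(W) = [T \times \PP^{n-1}]_{d-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $W$ is nonempty, it has an invariant open subset $\Spec R$ with $R$ a graded domain, and $R \neq R_0$ as there are no fixed points. Invert a finite set of nonzero homogeneous generators of $R$. Then the least positive degree occurring in $R$ is the degree of a unit $z$, and $R = R_0[z^{\pm 1}]$. By noetherian induction, $W$ therefore has a partition into invariant pieces $Q_i \times \Gm$, with the action on the second factor by a nonzero weight. Set
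\begin{align*}
    q(W) = \sum_i [Q_i]_{d-1}.
\end{align*}
Every homogeneous ideal of $R_0[z^{\pm 1}]$ is extended from $R_0$. So an invariant subvariety of $Q_i \times \Gm$ has the form $Q' \times \Gm$, and it determines $Q'$ as its quotient. Intersecting two partitions now shows that $q(W)$ is well-defined, and (1) follows.

For (2), partition $\Aff^n - 0$ into coordinate tori $\Gm^r$. After a monomial change of coordinates, the weights on such a torus are $(0, \ldots, 0, w)$ with $w \neq 0$, so it contributes $[T \times \Gm^{r-1}]_{d-1}$. The tori $\Gm^{r-1}$ so obtained are exactly the coordinate tori of $\PP^{n-1}$.
\end{proof}

On a proper $\Gm$-variety, every point $y$ has two limits $\lim_{t \to 0} t y$ and $\lim_{t \to \infty} ty$, both of them fixed points. We need the local form of the classical theorem of Bia{\l}ynicki-Birula. A proof, valid over any of our base schemes, is included in Subsection \ref{BB subsection}.

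\begin{thm}[{\cite{BB}, \cite{hesselink}}]\label{BB}
Let $B$ be a connected, smooth and proper $\Gm$-variety. Its fixed locus is smooth. For each connected component $F$ of the fixed locus, there are integers $a_F, b_F \geq 0$ with $a_F + b_F = \codim(F,B)$ such that $F$ is covered by open subsets $T$ with the following property. The sets
\begin{align*}
    \{ y \in B : \lim_{t \to 0} ty \in T \} \hspace{.4cm} \text{and} \hspace{.4cm} \{ y \in B : \lim_{t \to \infty} ty \in T \}
\end{align*}
are locally closed, and equivariantly isomorphic over $T$ to $T \times \Aff^{a_F}$ and $T \times \Aff^{b_F}$, where $\Gm$ acts diagonally with positive and negative weights, respectively.
\end{thm}

\subsection{Cobordism}

\begin{thm}[cf.\ Theorem \ref{intro boundary}]\label{boundary}
If $X$ and $X'$ are smooth and proper of pure dimension $d$, with common dense open subset $U$, then $c_U(X,X') \in \LL A_{d-2}$.
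\end{thm}

\begin{proof}
\textit{Step 1:} We reduce to the blow-up of an ideal.

We may assume that $X$ and $X'$ are connected. Apply Chow's lemma and Theorem \ref{resolution} to the closure of $U$ in $X \times X'$. This gives a smooth projective variety with birational morphisms to $X$ and $X'$. Shrinking $U$ and using \eqref{cocycle}, we may thus assume that the identity of $U$ extends to a projective birational morphism $X' \to X$. Such a morphism to a regular integral scheme is the blow-up of a nonzero ideal $I$ (see \cite[Section 2.1]{AT}, or \cite[Theorem II.7.17]{hartshorne} in the quasi-projective case). Let $Z \subset X$ be the subscheme defined by $I$. As $c_U$ is insensitive to shrinking, we may take $U = X - Z$.

\textit{Step 2:} We construct a $\Gm$-variety containing $X'$ and $X$.

Let $\Gm$ act on $X \times \PP^1$ by scaling the coordinate $u$ of $\PP^1$, and put
\begin{align*}
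    B_0 = \Bl_{Z \times 0}(X \times \PP^1).
\end{align*}
Over an affine open $\Spec R \subset X$, the strict transform of $X \times 0$ is covered by the charts $\Spec R[I/f][u/f]$ with $0 \neq f \in I$, in which it has equation $u/f = 0$. Each such chart is the product of a chart of $X'$ with an affine line. So the strict transform is a fixed divisor isomorphic to $X'$, and $B_0$ is smooth along it. The variety $B_0$ is also smooth along the fixed divisor $X \times \infty$, which we identify with $X$.

Let $B \to B_0$ be the resolution of Theorem \ref{resolution}. Then $B$ is a connected, smooth and proper $\Gm$-variety of dimension $d+1$. It has an invariant morphism $p: B \to X$ with $p^{-1}(U) = U \times \PP^1$. The divisors $X'$ and $X$ are components of the fixed locus, with $(a,b) = (1,0)$ and $(0,1)$, respectively.

Let $F$ be any other component of the fixed locus. It lies in $p^{-1}(Z)$, which has dimension at most $d$. A point has the same image under $p$ as its limits, so the sets $T \times \Aff^{a_F}$ and $T \times \Aff^{b_F}$ of Theorem \ref{BB} lie in $p^{-1}(Z)$ as well. Thus $\dim F + a_F \leq d$ and $\dim F + b_F \leq d$. Since $\dim F + a_F + b_F = d+1$, we get
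\begin{align*}
    a_F \geq 1 \hspace{.4cm} \text{and} \hspace{.4cm} b_F \geq 1.
\end{align*}

\textit{Step 3:} We count orbits.

Let $W$ be the set of non-fixed points of $p^{-1}(Z)$. The fixed points of $p^{-1}(Z)$ form the disjoint union of $X'-U$, $X-U$, and the components $F$ just considered. Partition these into pieces, each contained in one of the open sets of Theorem \ref{BB}. The points of $W$ whose limit at $0$ lies in a given piece $T$ form a variety $T \times (\Aff^a - 0)$, and similarly at $\infty$. Lemma \ref{orbits} therefore computes $q(W)$ twice:
\begin{align*}
    [X'-U]_{d-1} + \sum_F [F \times \PP^{a_F-1}]_{d-1} = q(W) = [X-U]_{d-1} + \sum_F [F \times \PP^{b_F-1}]_{d-1}.
\end{align*}
It remains to compare the two terms attached to $F$. Write $a = a_F$ and $b = b_F$. Up to a sign, we may assume $a \leq b$. The varieties $\PP^{b-1} - \PP^{a-1}$ and $\Aff^a \times \PP^{b-a-1}$ have the same affine cells, and $\dim F = d+1-a-b$. Hence
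\begin{align*}
    [F \times \PP^{b-1}]_{d-1} - [F \times \PP^{a-1}]_{d-1} = \LL \cdot (\tau\LL)^{a-1} [F \times \PP^{b-a-1}].
\end{align*}
This lies in $\LL A_{d-2}$, because $a \geq 1$ and $F$ is smooth and proper.
\end{proof}

\begin{rmk}
A reader willing to quote weak factorization can replace Lemma \ref{orbits}, Theorem \ref{BB}, and the proof above by one line. By \eqref{cocycle}, it is then enough to treat the blow-up of a smooth center $Z$ of codimension $e \geq 2$, for which
\begin{align*}
    c_U(X,X') = [Z \times \PP^{e-1}]_{d-1} - [Z]_{d-1} = \LL \cdot [Z \times \PP^{e-2}].
\end{align*}
With the same geometric inputs as \cite{burke}, the whole proof of Theorem \ref{intro main} is thus reduced to this line, Lemma \ref{span}, and the next subsection.
\end{rmk}

\subsection{Involution}

\begin{lem}\label{rho}
For each $d$, there is a homomorphism $\rho: K_d \to K_{d-1}/\LL A_{d-2}$ which vanishes on $A_d$ and sends $\tau\beta$ to the class of $\beta$ for all $\beta \in K_{d-1}$.
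\end{lem}

\begin{proof}
Given $V$ with $\dim V \leq d$, choose a model $(U,X)$ and let $\rho([V]_d)$ be the class of $c_U(X,V)$. Two models can be shrunk to have the same $U$. The two values then differ by $c_U(X,X')$, which lies in $\LL A_{d-2}$ by Theorem \ref{boundary}.

Let $Y \subset V$ be closed, and choose models $(U_1,X_1)$ of $Y$ and $(U_2,X_2)$ of $V-Y$. The closure of $V-Y$ meets $Y$ in dimension less than $d$. We shrink $U_1$ to avoid this closure, so that $U_1$ is open in $V$. Then $(U_1 \sqcup U_2, X_1 \sqcup X_2)$ is a model of $V$, and
\begin{align*}
    c_{U_1 \sqcup U_2}(X_1 \sqcup X_2, V) = c_{U_1}(X_1,Y) + c_{U_2}(X_2,V-Y).
\end{align*}
So $\rho$ respects the relations of $K_d$.

If $V$ is smooth and proper of pure dimension $d$, the model $(V,V)$ gives $\rho([V]_d) = 0$. If $\dim V < d$, the empty model gives $\rho([V]_d) = [V]_{d-1}$.
\end{proof}

\begin{thm}[cf.\ Theorem \ref{intro main}]\label{main}
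Every element of $K$ equals $\alpha + \tau\beta$ for unique $\alpha, \beta \in A$.
\end{thm}

\begin{proof}
Existence is Lemma \ref{span}. Uniqueness amounts to the vanishing of the graded subgroup
\begin{align*}
    N = \{ \beta \in A : \tau\beta \in A \}.
\end{align*}
Let $\beta \in N$ be homogeneous. Since $\tau\beta \in A$, we have $\rho(\tau\beta) = 0$, which says that $\beta = \LL\gamma$ for some $\gamma \in A$. But then
\begin{align*}
    \tau\gamma = (\tau+\LL)\gamma - \beta \in A,
\end{align*}
so $\gamma \in N$. Thus $N \subset \LL N$. As $K$ vanishes in negative degrees, $N = 0$.
\end{proof}

After eliminating $\LL$, the source of the map in Theorem \ref{intro main} is the quotient of the polynomial ring $A[\tau]$ by a monic quadratic. It is thus a free $A$-module on $1$ and $\tau$, and Theorem \ref{main} says that the map is bijective. This completes the proof of Theorem \ref{intro main}.

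\begin{rmk}\label{LL remark}
It is elementary that $K/(\tau-1)$ is the ungraded ring $K_0(\Var_k)$, and that $K/(\tau)$ is the ring $\ZZ[\Bir_k]$ of birational types \cite[Section 2]{NO}. As Burke observes, the involution $\mathbb{D}$ then identifies $K_0(\Var_k)/(\LL)$ with $\ZZ[\Bir_k]/([\PP^1]-1)$, which is the ring $\ZZ[\SB_k]$ of stable birational types. So the theorem of Larsen and Lunts does not depend on weak factorization either.
\end{rmk}

\section{Relative Grothendieck Groups}\label{relative section}

\subsection{Statement}
Let $S$ be a noetherian excellent $\mathbb{Q}$-scheme with a dimension function $\delta: S \to \ZZ$, meaning that $\delta$ drops by one under each immediate specialization. For $f: V \to S$ of finite type, the rule
\begin{align*}
    v \mapsto \delta(f(v)) + \trdeg\big(k(v)/k(f(v))\big)
\end{align*}
is a dimension function on $V$ \cite[Tag 02JW]{stacks}. Let $\dim_S V$ be its maximum. This number is unchanged on dense open subsets and drops on nowhere dense closed subsets. For irreducible closed subsets of an irreducible $V$, it drops by the codimension.

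The relative dimension in \cite{burke} is the case $\delta(s) = -\dim \mathcal{O}_{S,s}$. That this is a dimension function is part of the dimension formalism used throughout that paper \cite[Lemma 2.1(2)]{burke}. It is automatic if $S$ is irreducible or regular; see Remark \ref{dimension remark} for why it must be assumed in general.

Define the $\ZZ$-graded group $\KdimS$ as before, using $S$-schemes of finite type and $\dim_S$. It is a $\ZZ[\tau,\LL]$-module, where $\tau[V]_d = [V]_{d+1}$ and $\LL[V]_d = [\Aff^1_V]_{d+1}$. Let $\KsprS$ be spanned by the classes $[X]_{\dim_S X}$ of connected regular schemes proper over $S$. Taking products with $\PP^1$ and $\PP^2$ shows that it is a $\ZZ[\tau+\LL,\tau\LL]$-submodule.

\begin{thm}[{cf.\ \cite[Theorem 2.6]{burke}}]\label{relative}
The natural map
\begin{align*}
    \KsprS \otimes_{\ZZ[\tau+\LL,\tau\LL]} \ZZ[\tau,\LL] \to \KdimS
\end{align*}
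is an isomorphism.
\end{thm}

From now on, we read Section \ref{field section} with the following conventions. A variety is a reduced $S$-scheme of finite type, smooth means regular, and dimension means $\dim_S$. Products, properness, and group actions are over $S$. Affine charts are taken over affine open subsets of $S$. We write $K = \KdimS$ and $A = \KsprS$.

\subsection{Proof of Theorem \ref{BB}}\label{BB subsection}
Consider an invariant chart $\Spec R \subset B$. The fixed locus in it is cut out by the elements of nonzero degree. A point whose limit lies in the chart lies in the chart itself. Hence the points whose limit at $0$ lies in the chart form the subscheme $\Spec R/(R_{<0})$. The same holds at $\infty$ with $R_{>0}$.

Let $\fp \subset R$ be a fixed point. This prime contains $R_n$ for all $n \neq 0$, so it is homogeneous. If a finitely generated graded module vanishes at $\fp$, then its annihilator contains an element of $R_0 - \fp$. We can therefore kill the module by passing to a smaller invariant chart around $\fp$, and we do so without further mention.

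Choose homogeneous elements $z_1, \ldots, z_m \in \fp$ forming a regular system of parameters of $R_\fp$. We may assume that they generate $\fp$. Say $a$ of them have positive degree and generate the ideal $J_+$, while $b$ of them have negative degree and generate the ideal $J_-$.

The module $\fp^n/\fp^{n+1}$ is spanned by monomials in the $z_i$ over the ring $R/\fp$, which sits in degree zero. Every monomial of negative degree lies in $J_-$. By induction, $R_{<0} \subset J_- + \fp^n$ for all $n$. By Krull's intersection theorem, $(R_{<0})/J_-$ vanishes at $\fp$. So we may assume $(R_{<0}) = J_-$, and likewise $(R_{>0}) = J_+$.

The fixed locus $T = \Spec R/(J_+ + J_-)$ is therefore regular of codimension $a+b$ at $\fp$. The ring $R/J_-$ is non-negatively graded, its degree zero part is $\mathcal{O}(T)$, and its elements of positive degree lie in $J_+$. So the $z_i$ of positive degree define a graded surjection
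\begin{align*}
    \mathcal{O}(T)[y_1, \ldots, y_a] \to R/J_-.
\end{align*}
At $\fp$, both sides are regular of Krull dimension $m-b$. The kernel thus vanishes at $\fp$, and we may assume it is zero. This gives the required isomorphism with $T \times \Aff^a$, and the case of $R/J_+$ is symmetric. Finally, $a$ and $b$ are locally constant on the fixed locus, being the fiber dimensions of the two limit maps. \qed

\subsection{Proof of Theorem \ref{relative}}
As $\ZZ[\tau,\LL]$ is free over $\ZZ[\tau+\LL,\tau\LL]$ on $1$ and $\tau$, we must prove Theorem \ref{main} over $S$.

Theorem \ref{resolution}, Chow's lemma \cite[Tag 0200]{stacks}, and the description of projective birational morphisms in \cite[Section 2.1]{AT} all hold in this generality, and we have just proved Theorem \ref{BB}. Hence the construction of models and the proofs of Lemma \ref{orbits}, Theorem \ref{boundary}, and Lemma \ref{rho} apply word for word, as does the proof that $N \subset \LL N$. The remaining two steps used that the grading is bounded below. This holds if $S$ has finite Krull dimension, and then we are done. In general, we replace these steps as follows.

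\textit{Step 1:} We show $K = A + \tau A$.

Attach to an integral variety $V$ the pair consisting of the closure of its image in $S$ and its transcendence degree over that closure. The lexicographic order on such pairs is well-founded. If $(U,X)$ is a model of $V$ in degree $\dim_S V$, then every integral subvariety of $V-U$ or $X-U$ has a smaller pair than $V$. So the proof of Lemma \ref{span} goes through by induction on the pair.

\textit{Step 2:} We show $\bigcap_n \LL^n K = 0$, which gives $N = 0$.

Suppose $\beta \in K_d$ lies in this intersection, and let $s \in S$. Choose $n > d - \delta(s)$ and write $\beta = \LL^n\gamma$. Then $\gamma$ is a combination of classes of varieties $V$ with $\dim_S V \leq d-n < \delta(s)$. The closure of the image of such a $V$ misses $s$. So $\beta$ restricts to zero over a neighborhood of $s$, where restriction over a locally closed $T \subset S$ is the endomorphism $[V]_d \mapsto [V \times_S T]_d$ of $K_d$. Partition $S$ into finitely many pieces, each contained in such a neighborhood. Then $\beta$ is the sum of its restrictions over the pieces, so $\beta = 0$. \qed

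\begin{rmk}\label{dimension remark}
The theorem can fail if $-\dim \mathcal{O}_{S,s}$ is not a dimension function. Let $S \subset \Aff^3_{\mathbb{C}}$ be the union of a plane and a line $\ell$ meeting at one point $s$. Then $\dim_S \ell = 0$ but $\dim_S s = -2$. Let $X'$ be the blow-up of $X = \ell \times \PP^1$ at a closed point over $s$, and put $\beta = \tau\LL[s]_{-2} \in A$. Then $\tau\beta = [X']_1 - [X]_1 \in A$. Yet $\beta \neq 0$, as its fiber over $s$ has Euler characteristic one.
\end{rmk}

\end{document}
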